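\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\NAD}{\mathsf{NAD}}
\newcommand{\DAD}{\mathsf{DAD}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\twosmc}{\operatorname{\mathsf{2\text{-}smc}}}
\DeclareMathOperator{\sbrick}{\mathsf{sbrick}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
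\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Arc diagrams and length functions]{Arc diagrams and length functions for preprojective algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizuno's theorem that, over the preprojective algebra of type $A_n$, double arc diagrams classify 2-term simple-minded collections, noncrossing arc diagrams classify semibricks, and both classifications identify the natural order with the weak order on permutations. The positions of the letters of a permutation define an integral linear form on the Grothendieck group. This form is positive on a tilted heart and equals $1$ on each of the $n$ objects read from the arc diagram, so these objects are the simple objects of the heart. The proof needs no $\tau$-tilting theory, no mutation in the derived category and no computation of extension groups. Reading's bijection between permutations and noncrossing arc diagrams is obtained as a consequence.
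\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The module category of a preprojective algebra of Dynkin type is governed by its Weyl group. Mizuno \cite{M1} identified the poset of torsion classes with the weak order, using $\tau$-tilting theory. The general correspondences of \cite{KY,BY,A1} then parametrize semibricks and 2-term simple-minded collections (SMCs) by the Weyl group as well.

In type $A$ these objects can be drawn. Reading \cite{R} encoded permutations by noncrossing arc diagrams, and Barnard--Carroll--Zhu \cite{BCZ} interpreted arcs as bricks over a gentle quotient of the preprojective algebra; see also \cite{A2,DIRRT}. Mizuno \cite{M2} added a second colour of arcs and described all 2-term SMCs together with their order. Barnard--Hanson \cite{BH} also obtained the bijection, as part of their study of semibrick pairs. The purpose of this paper is to derive Mizuno's theorem from one elementary observation.

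\subsection{Main results}
Let $\Pi$ be the preprojective algebra of type $A_n$, and let $W$ be the set of permutations of $\{1,\dots,n+1\}$ with the weak order. A permutation $w$ has a double arc diagram $\D(w)\in\DAD$ with $n$ arcs, each green or red. Its green part is a noncrossing arc diagram $\G(w)=\mathbb{G}(\D(w))\in\NAD$. Each arc $\alpha$ defines a module $S(\alpha)$. The map $\Phi$ applies $S$ to every arc of a diagram, and $\Psi$ does the same but shifts the modules of the red arcs by $[1]$. Full definitions are given below.

\begin{thm}[{\cite[Theorem 1.1]{M2}}]\label{main}
The following diagram commutes, and each of its arrows is an isomorphism of posets.
\[
\xymatrix@C50pt{
W\ar[r]^{\D}\ar@{=}[d]&\DAD\ar[r]^{\Psi}\ar[d]^{\mathbb{G}}&\twosmc\Pi\ar[d]^{H^0}\\
W\ar[r]^{\G}&\NAD\ar[r]^{\Phi}&\sbrick\Pi
}
\]
\end{thm}

Here is the observation. Let $\pi_w(k)$ be the position of the letter $k$ in $w$, and put
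\[
\theta_w(M)=\sum_{k=1}^n\bigl(\pi_w(k)-\pi_w(k+1)\bigr)\dim M_k .
\]
This form vanishes on no brick. It therefore cuts out a torsion pair, and it is a positive integer on every nonzero object of the tilted heart $\hH_w$. The two ends of an arc of $\D(w)$ occupy adjacent positions in $w$, so $\theta_w$ equals $1$ on every member of $\Psi(\D(w))$. These $n$ objects are thus simple in $\hH_w$, and there are no others because the Grothendieck group has rank $n$. This gives all four axioms of an SMC at once. It also shows that $\theta_w$ is the length function of $\hH_w$, and the rest of the theorem follows quickly from that.

Let us compare this with the earlier proofs. The proof in \cite{M2} computes Hom- and Ext-spaces of arc modules from a basis of graph maps and from the formula of \cite{CB}, and matches the two mutations case by case. It then invokes Reading's bijection, the theory of silting mutation, and the correspondences of \cite{KY,BY,A1}. The approach of \cite{BH} builds on \cite{BCZ} and on the bijection between torsion classes and 2-term SMCs of a $\tau$-tilting finite algebra. We assume none of these results. Beyond the basic properties of torsion pairs and t-structures, we quote only two classical facts about abelian categories, due to Happel--Reiten--Smal\o\ and to Ringel (Theorem \ref{classical}).

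Several ingredients are known, although we include their proofs. Torsion pairs defined by a linear form come from King's stability \cite{K} and appear in \cite{BKT} and \cite[Lemma 6.6]{Br}. Their relation to chambers and to hearts of finite length is developed in \cite{BST,BPPW}. Stability was linked to Weyl chambers for preprojective algebras in \cite{BKT,T}; in particular, Thomas \cite{T} showed that the brick labelling a cover relation is semistable on the corresponding wall. Lemma \ref{root} is a special case of an argument of Crawley-Boevey \cite{CB}. What we add is the use of the particular integral form $\theta_w$ to recognize the simple objects by counting, and the resulting proof of Theorem \ref{main}.

In Section \ref{appl} we recover two further results of \cite{M2}: the map $\Psi$ commutes with mutation, and $\Phi$ classifies the semibricks of every quotient algebra of $\Pi$.

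\section{Preliminaries}
\textbf{Notation.}
Throughout, $n\geq1$ and $K$ is an algebraically closed field. In this section $A$ is a finite dimensional $K$-algebra with $n$ simple modules. Modules are finite dimensional, and objects are considered up to isomorphism. For a class $\mathcal C\subset\modu A$, we write $\mathcal C^\perp$ and ${}^\perp\mathcal C$ for its right and left Hom-orthogonal classes in $\modu A$.

\subsection{Permutations and arc diagrams}
For $w=w_1\cdots w_{n+1}\in W$, define $\pi_w$ by $\pi_w(w_i)=i$, and let $s_iw$ be the word obtained by exchanging $w_i$ and $w_{i+1}$. We call $i$ a \emph{descent} of $w$ if $w_i>w_{i+1}$. The \emph{weak order} is generated by the relations $s_iw<w$, where $i$ is a descent of $w$.

\begin{defi}[\cite{R,M2}]
Mark the points $1,\dots,n+1$ on the horizontal axis. An \emph{arc} from $p$ to $q$, where $p<q$, is the graph of a continuous function on $[p,q]$ which joins these two points and passes above or below each marked point in between. Only the endpoints and these sides are recorded. We denote by $\NAD$ the set of \emph{noncrossing arc diagrams}, that is, sets of arcs which can be drawn so that
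\begin{itemize}
\item[(nc1)] distinct arcs meet at most in endpoints;
\item[(nc2)] distinct arcs have distinct left endpoints and distinct right endpoints.
\end{itemize}
For $w\in W$ and $1\le i\le n$, let $\alpha_i(w)$ be the arc with endpoints $w_i$ and $w_{i+1}$ which passes an intermediate point $k$
\[
\text{below if }\pi_w(k)<i,\qquad\text{above if }\pi_w(k)>i+1 .
\]
It is \emph{green} if $i$ is a descent and \emph{red} otherwise. The \emph{double arc diagram} $\D(w)$ is the set of these $n$ coloured arcs, and $\G(w)$ is the set of the green ones. We put $\DAD=\D(W)$, and $\mathbb G$ deletes the red arcs.
\end{defi}

We always have $\G(w)\in\NAD$. Indeed, plot each $k$ at $(k,-\pi_w(k))$ and join $w_i$ to $w_{i+1}$ by a segment. The interiors of the segments lie in disjoint horizontal strips. Adding the piecewise linear extension of $\pi_w$ to the second coordinate turns the segments into the arcs $\alpha_i(w)$, which proves (nc1). A green arc $\alpha_i(w)$ has right endpoint $w_i$ and left endpoint $w_{i+1}$, which proves (nc2).

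Orient green arcs to the left and red arcs to the right. Then $\D(w)$ is the directed path $w_1\to\cdots\to w_{n+1}$, so $\D\colon W\to\DAD$ is bijective.

\begin{defi}\label{mutation}
The \emph{left mutation} of a double arc diagram at a green arc $\alpha$ makes $\alpha$ red and keeps the arcs which share no endpoint with $\alpha$. Suppose that another arc $\beta$ shares the endpoint $c$ with $\alpha$, and let $a$ and $b$ be the other endpoints of $\alpha$ and $\beta$. Then $\beta$ is replaced by the following arc $\gamma$ between $a$ and $b$.
\begin{itemize}
\item An intermediate point $k\ne c$ is passed by exactly one of $\alpha$ and $\beta$, and $\gamma$ passes it on the same side.
\item If $c$ is an intermediate point, then $\gamma$ passes above it when $a<c$ and below it when $a>c$.
\item The arc $\gamma$ points towards $b$ if and only if $\beta$ does. This fixes its colour.
\end{itemize}
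\end{defi}

The six cases of the definition in \cite[Section 3.3]{M2} are the six relative orders of $a,b,c$. As in that paper, the order on $\DAD$ is generated by declaring a left mutation of a diagram to be smaller than the diagram. The order on $\NAD$ is transported along $\mathbb G$, which we shall prove to be bijective.

\begin{lemm}\label{dad}
If $i$ is a descent of $w$, then the left mutation of $\D(w)$ at $\alpha_i(w)$ is $\D(s_iw)$. Hence $\D\colon W\to\DAD$ is an isomorphism of posets.
\end{lemm}

\begin{proof}
Passing to $s_iw$ reverses $\alpha_i(w)$ and does not change $\alpha_j(w)$ for $|j-i|\ge2$. For $\beta=\alpha_{i\pm1}(w)$, the letters $a,b,c$ are consecutive in $w$. The exchange turns $bca$ into $bac$ when $a<c$, and $acb$ into $cab$ when $a>c$. This gives the last two rules for $\gamma=\alpha_{i\pm1}(s_iw)$. Any other letter precedes all of $a,b,c$ in both words or follows all of them in both words, which gives the first rule.
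\end{proof}

\subsection{Torsion classes and semibricks}
A \emph{torsion class} is a class $\tT\subset\modu A$ which contains $0$ and is closed under quotients and extensions. It satisfies $\tT={}^\perp(\tT^\perp)$, and $(\tT,\tT^\perp)$ is called a \emph{torsion pair}. Torsion classes form a poset $\tors A$ under inclusion. The smallest torsion class containing a set $\sS$ is $\T(\sS)={}^\perp(\sS^\perp)$. In other words,
\begin{equation}\label{gen}
M\in\T(\sS)\iff
\begin{array}{l}\text{every nonzero quotient of $M$ receives}\\ \text{a nonzero map from a member of $\sS$.}\end{array}
\end{equation}

A \emph{brick} is an object whose endomorphism ring is a division ring; for a module this ring is then $K$. A \emph{semibrick} is a set of bricks with no nonzero maps between distinct members. On the set $\sbrick A$ of semibricks in $\modu A$, we write $\sS\le\sS'$ if $\T(\sS)\subset\T(\sS')$. For $\Pi$, our proof will show that this relation is a partial order.

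The next lemma is well known; compare \cite{DIRRT}.

\begin{lemm}\label{brick}
Let $\tT$ be a torsion class and $(\tT',\fF')$ a torsion pair. Every nonzero module in $\tT\cap\fF'$ has a submodule which is a brick in $\tT\cap\fF'$. If $\tT\not\subset\tT'$, then $\tT\cap\fF'$ contains a brick.
\end{lemm}

\begin{proof}
The image of a map from a module in $\tT$ to a module in $\fF'$ lies in $\tT\cap\fF'$. So a submodule which is minimal among the nonzero ones in $\tT\cap\fF'$ has only surjective nonzero endomorphisms, and is a brick. If $\tT\not\subset\tT'={}^\perp\fF'$, then one of these images is nonzero.
\end{proof}

\subsection{Simple-minded collections and hearts}
An object $X\in\Db(\modu A)$ is \emph{2-term} if $H^j(X)=0$ for $j\ne-1,0$. For 2-term objects $X$ and $Y$, truncation gives
\begin{equation}\label{neg}
\begin{aligned}
\Hom(X,Y[-1])&\cong\Hom_A(H^0X,H^{-1}Y),\\
\Hom(X,Y[m])&=0\quad(m\le-2).
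\end{aligned}
\end{equation}

\begin{defi}[\cite{KY}]
An \emph{SMC} is a semibrick $\xX$ in $\Db(\modu A)$ which generates $\Db(\modu A)$ as a thick subcategory and satisfies $\Hom(\xX,\xX[m])=0$ for all $m<0$. The SMCs consisting of 2-term objects form the set $\twosmc A$. We write $\xX\le\xX'$ if $\Hom(\xX,\xX'[m])=0$ for all $m<0$, and we put $H^0(\xX)=\xX\cap\modu A$.
\end{defi}

Let $\Filt\xX$ denote the extension closure of $\xX$. These are the two results that we quote.

\begin{thm}\label{classical}
\begin{itemize}
\item[(1)] \cite[Chapter I, Section 2]{HRS} For a torsion pair $(\tT,\fF)$ in $\modu A$, the 2-term objects $X$ with $H^0X\in\tT$ and $H^{-1}X\in\fF$ form the heart of a bounded t-structure on $\Db(\modu A)$, called the \emph{tilted heart}.
\item[(2)] \cite[1.2]{Ri} If $\xX$ is a semibrick in an abelian category, then $\Filt\xX$ is closed under kernels and cokernels, and its simple objects are the members of $\xX$.
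\end{itemize}
\end{thm}

We need the following standard consequence; compare \cite{KY}.

\begin{lemm}\label{heart}
Let $\hH$ be a tilted heart in which every object has finite length. Then $\hH$ has exactly $n$ simple objects. They form a 2-term SMC, and this is the only SMC contained in $\hH$.
\end{lemm}

\begin{proof}
The simple objects form a basis of $K_0(\hH)\cong K_0(\Db(\modu A))\cong\mathbb Z^n$. They are a semibrick by Schur's lemma. They have no negative extensions and generate $\Db(\modu A)$, because $\hH$ is the heart of a bounded t-structure.

Let $\xX\subset\hH$ be an SMC. By Theorem \ref{classical}(2) and the long exact cohomology sequence, the objects whose cohomologies with respect to $\hH$ all lie in $\Filt\xX$ form a thick subcategory. It contains $\xX$, so it is everything. Hence $\Filt\xX=\hH$, and $\xX$ is the set of simple objects of $\hH$.
\end{proof}

\section{Double arc diagrams and tilted hearts}
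In this section we prove Theorem \ref{main}. The algebra $\Pi$ is given by the double of the quiver $1\to\cdots\to n$ with the preprojective relations. Thus a $\Pi$-module is a graded vector space $M=M_1\oplus\dots\oplus M_n$ with commuting operators $x$ of degree $1$ and $y$ of degree $-1$. For $1\le p<q\le n+1$, put $[p,q)=\{p,\dots,q-1\}$. We say that $M$ has \emph{type} $(p,q)$ if $\dim M_k=1$ for $k\in[p,q)$ and $M_k=0$ otherwise.

\subsection{Bricks and arc modules}
All we need to know about arbitrary bricks is their dimension vectors.

\begin{lemm}\label{root}
Every brick $B\in\modu\Pi$ has type $(p,q)$ for some $p<q$.
\end{lemm}

\begin{proof}
Put $d_k=\dim B_k$, with $d_0=d_{n+1}=0$, and let $E_j$ be the space of linear maps $B\to B$ of degree $j$. The linear map
\[
\delta\colon E_0\to E_1\oplus E_{-1},\qquad f\mapsto([f,x],[f,y])
\]
has kernel $\End_\Pi(B)=K$. Its target carries the nondegenerate bilinear form $\omega((g,h),(g',h'))=\tr(gh'-hg')$. The Jacobi identity gives
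\[
\omega(\delta f,\delta f')=\tr\bigl(f\cdot([x,[f',y]]-[y,[f',x]])\bigr)=\tr\bigl(f\cdot[f',[x,y]]\bigr)=0 .
\]
So the image of $\delta$ has at most half the dimension of the target, and
\[
1\ \ge\ \sum_k d_k^2-\sum_k d_kd_{k+1}\ =\ \frac12\sum_{k=1}^{n+1}(d_k-d_{k-1})^2 .
\]
The sequence $(d_k)$ is nonnegative and nonzero, and it starts and ends at $0$. Hence it rises once by $1$, falls once by $1$, and is otherwise constant.
\end{proof}

\begin{defi}
For an arc $\alpha$ from $p$ to $q$, the \emph{arc module} $S=S(\alpha)$ has $S_k=K$ for $k\in[p,q)$ and $S_k=0$ otherwise. For $p<k<q$, the map $x\colon S_{k-1}\to S_k$ is the identity if $\alpha$ passes below $k$, and $y\colon S_k\to S_{k-1}$ is the identity if $\alpha$ passes above $k$. All other components of $x$ and $y$ are zero, so $xy=yx=0$. We put
\[
X_i(w)=\begin{cases}S(\alpha_i(w))&\text{if $\alpha_i(w)$ is green,}\\ S(\alpha_i(w))[1]&\text{if $\alpha_i(w)$ is red,}\end{cases}
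\]
and $\Psi(\D(w))=\{X_1(w),\dots,X_n(w)\}$. For $\G\in\NAD$, we put $\Phi(\G)=\{S(\alpha)\mid\alpha\in\G\}$.
\end{defi}

An endomorphism of $S(\alpha)$ acts by the same scalar at all vertices, so $S(\alpha)$ is a brick. Its support and its nonzero maps determine $\alpha$. Therefore $\Phi$ and $\Psi$ are injective.

\begin{lemm}\label{ends}
Let $N$ be a module and $[p,q)$ a maximal interval in its support.
\begin{itemize}
\item[(1)] If $N$ is a quotient of $S(\alpha)$, then $\alpha$ starts at or passes above $p$, and it ends at or passes below $q$.
\item[(2)] If $N$ is a submodule of $S(\alpha)$, then $\alpha$ starts at or passes below $p$, and it ends at or passes above $q$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) If $\alpha$ passed below $p$, then $x$ would map $N_{p-1}=0$ onto $N_p\neq0$. If it passed above $q$, then $y$ would map $N_q=0$ onto $N_{q-1}\neq0$. For (2), use injectivity of $y$ and $x$ in place of surjectivity of $x$ and $y$.
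\end{proof}

\begin{lemm}\label{nc}
If $\G\in\NAD$, then $\Phi(\G)$ is a semibrick.
\end{lemm}

\begin{proof}
Suppose that $\alpha\ne\beta$ in $\G$ admit a nonzero map $S(\alpha)\to S(\beta)$. Apply both parts of Lemma \ref{ends} to its image. Together with (nc2), they show that $\alpha$ is strictly above $\beta$ at $p$ and strictly below $\beta$ at $q$. The arcs then meet strictly between $p$ and $q$, contrary to (nc1).
\end{proof}

\subsection{The heart of a permutation}
The form $\theta_w$ of the introduction is additive on exact sequences, so it defines a homomorphism $K_0(\Db(\modu\Pi))\to\mathbb Z$. Its defining sum telescopes:
\begin{equation}\label{tel}
\theta_w(M)=\pi_w(p)-\pi_w(q)\ne0\qquad\text{if $M$ has type $(p,q)$.}
\end{equation}
Define
\begin{align*}
\tT_w&=\{M\mid\theta_w(N)>0\text{ for all nonzero quotients $N$ of $M$}\},\\
\fF_w&=\{M\mid\theta_w(N)<0\text{ for all nonzero submodules $N$ of $M$}\}.
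\end{align*}

\begin{lemm}
The pair $(\tT_w,\fF_w)$ is a torsion pair in $\modu\Pi$.
\end{lemm}

\begin{proof}
A quotient of an extension is an extension of quotients, so $\tT_w$ is a torsion class. Considering images shows $\fF_w\subset\tT_w^\perp$.

Let $M\notin\fF_w$, and let $N$ be minimal among its nonzero submodules with $\theta_w(N)\ge0$. Then $\theta_w$ is negative on the proper nonzero submodules of $N$, hence positive on its proper nonzero quotients. No module is of both kinds, so $N$ is a brick. By Lemma \ref{root} and \eqref{tel} we get $\theta_w(N)>0$. Thus $N\in\tT_w$, and $M\notin\tT_w^\perp$.
\end{proof}

Let $\hH_w$ be the tilted heart of this torsion pair. The next proposition is the core of the paper.

\begin{prop}\label{key}
Every $X\in\hH_w$ has finite length, equal to $\theta_w(X)$. The simple objects of $\hH_w$ are $X_1(w),\dots,X_n(w)$.
\end{prop}

\begin{proof}
For $0\ne X\in\hH_w$ we have
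\[
\theta_w(X)=\theta_w(H^0X)-\theta_w(H^{-1}X)\ge1 .
\]
By additivity, $X$ has length at most $\theta_w(X)$. In particular it is simple if $\theta_w(X)=1$.

We check that $X_i(w)\in\hH_w$. Let $\alpha=\alpha_i(w)$ be green, so that it starts at $w_{i+1}$ and ends at $w_i$. Let $[p,q)$ be a maximal interval in the support of a quotient of $S(\alpha)$. Lemma \ref{ends}(1) gives $\pi_w(p)\ge i+1$ and $\pi_w(q)\le i$. So each such interval contributes a positive amount to $\theta_w$, and $S(\alpha)\in\tT_w$. If $\alpha$ is red, it starts at $w_i$ and ends at $w_{i+1}$. For a submodule, Lemma \ref{ends}(2) gives $\pi_w(p)\le i$ and $\pi_w(q)\ge i+1$, so $S(\alpha)\in\fF_w$.

In both cases \eqref{tel} gives $\theta_w(X_i(w))=1$. Hence the $X_i(w)$ are $n$ distinct simple objects, and by Lemma \ref{heart} there are no others. As $\theta_w$ equals $1$ on all simple objects, it is the length.
\end{proof}

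\begin{exam}
For $w=312$ we have $\theta_w(M)=-\dim M_1+2\dim M_2$. Let $L_k$ be the simple module at the vertex $k$. Then $X_1(w)$ has top $L_2$ and socle $L_1$, and $X_2(w)=L_1[1]$. The value $\theta_w(L_2)=2$ reflects the exact sequence $0\to X_1(w)\to L_2\to X_2(w)\to0$ in $\hH_w$.
\end{exam}

\subsection{The partial orders}
We first compare the torsion pairs of adjacent permutations.

\begin{lemm}\label{wall}
Let $i$ be a descent of $w$ and put $u=s_iw$. Then $\tT_u\subset\tT_w$, and every brick in $\tT_w\cap\fF_u$ is isomorphic to $X_i(w)$.
\end{lemm}

\begin{proof}
Let $B$ be a brick. By Lemma \ref{root} and \eqref{tel}, the numbers $\theta_w(B)$ and $\theta_u(B)$ have the same sign unless $B$ has type $(w_{i+1},w_i)$, in which case they are $1$ and $-1$. So $\tT_u\cap\fF_w$ contains no brick, and $\tT_u\subset\tT_w$ by Lemma \ref{brick}. A brick in $\tT_w\cap\fF_u$ has the exceptional type, hence has length $1$ in $\hH_w$. It is therefore some $X_j(w)$, and its type forces $j=i$.
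\end{proof}

Put $\xX_w=\Psi(\D(w))$ and $\sS_w=\Phi(\G(w))=\xX_w\cap\modu\Pi$. A shifted module $R[1]$ has no nonzero map to a module. Hence, by Proposition \ref{key},
\begin{equation}\label{soc}
\text{every nonzero $M\in\tT_w$ has a subobject in $\hH_w$ which belongs to $\sS_w$.}
\end{equation}
Since $\sS_w\subset\tT_w$, it follows from \eqref{gen} that $\T(\sS_w)=\tT_w$.

\begin{prop}\label{tors}
The map $w\mapsto\tT_w$ is an isomorphism of posets $W\to\tors\Pi$.
\end{prop}

\begin{proof}
The map preserves the order by Lemma \ref{wall}. It is injective, because $\tT_w$ determines in turn $\hH_w$, $\xX_w$, $\D(w)$ and $w$.

We claim that every torsion class $\tT\subset\tT_w$ equals $\tT_u$ for some $u\le w$. Choose $u\le w$ minimal with $\tT\subset\tT_u$. For each descent $i$ of $u$ we have $\tT\not\subset\tT_{s_iu}$, so $\tT\cap\fF_{s_iu}$ contains a brick by Lemma \ref{brick}. This brick is $X_i(u)$ by Lemma \ref{wall}. Thus $\sS_u\subset\tT$, and $\tT=\tT_u$ as claimed.

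By the claim and injectivity, $\tT_v\subset\tT_w$ implies $v\le w$. For $w=(n+1)\cdots21$ we have $\theta_w=\dim$ and $\tT_w=\modu\Pi$, so the claim also gives surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) \emph{The map $w\mapsto\xX_w$ is an isomorphism $W\to\twosmc\Pi$.}
Each $\xX_w$ is a 2-term SMC by Proposition \ref{key} and Lemma \ref{heart}. Conversely, let $\xX\in\twosmc\Pi$. The torsion class ${}^\perp\{H^{-1}X\mid X\in\xX\}$ is some $\tT_w$. For $X\in\xX$ we have $H^{-1}X\in\fF_w$ by construction, and $H^0X\in\tT_w$ by \eqref{neg}. So $\xX\subset\hH_w$, and $\xX=\xX_w$ by Lemma \ref{heart}. Finally, the hearts are the extension closures of their simple objects, so \eqref{neg} and Proposition \ref{tors} give
\begin{align*}
\xX_u\le\xX_w&\iff\Hom(\hH_u,\hH_w[-1])=0\iff\Hom_\Pi(\tT_u,\fF_w)=0\\
&\iff\tT_u\subset\tT_w\iff u\le w .
\end{align*}

(2) \emph{The map $w\mapsto\sS_w$ is an isomorphism $W\to\sbrick\Pi$.}
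Since $\T(\sS_w)=\tT_w$, Proposition \ref{tors} shows that $\sS_u\le\sS_w$ if and only if $u\le w$. For surjectivity, let $\sS$ be a semibrick and write $\T(\sS)=\tT_w$. Given $S\in\sS$, use \eqref{soc} to choose a monomorphism $G\to S$ in $\hH_w$ with $G\in\sS_w$. By \eqref{gen} there is a nonzero map $S'\to G$ with $S'\in\sS$. The composite $S'\to S$ is nonzero, hence invertible. So $G\to S$ is also an epimorphism, and $S\cong G$. This proves $\sS\subset\sS_w$. Each member of the semibrick $\sS_w$ receives a nonzero map from a member of $\sS$ by \eqref{gen}, so $\sS=\sS_w$.

(3) \emph{The diagram.}
It commutes by the definitions. By Lemma \ref{dad} and (1), the maps $\D$ and $\Psi$ are isomorphisms, and by (2) so is $H^0$. The map $\Phi\colon\NAD\to\sbrick\Pi$ is well defined by Lemma \ref{nc} and is injective, while $\Phi\circ\G$ is bijective by (2). Hence $\Phi$, $\G$ and $\mathbb G$ are bijective. The order on $\NAD$ is transported along $\mathbb G$, so all three are isomorphisms of posets.
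\end{proof}

\begin{remk}
Three known results have been proved along the way. Proposition \ref{tors} is the type $A$ case of the classification of torsion classes in \cite{M1}. The bijectivity of $\G$ is the bijection of \cite[Theorem 3.1]{R}. The surjectivity of $\Phi$, applied to semibricks with one member, says that every brick is an arc module.
\end{remk}

\section{Mutation and quotient algebras}\label{appl}
This section is not needed for Theorem \ref{main}. It shows that the same method gives the accompanying results of \cite{M2}.

Following \cite{KY}, the left mutation of an SMC at a member $G$ replaces $G$ by $G[1]$, and every other member $X$ by the cone of a minimal left $(\Filt G)$-approximation of $X[-1]$.

\begin{cor}
Let $i$ be a descent of $w$. The left mutation of $\xX_w$ at $X_i(w)$ is $\xX_{s_iw}$. Thus $\Psi$ commutes with left mutation.
\end{cor}

\begin{proof}
Put $u=s_iw$ and $G=X_i(w)$, so that $X_i(u)=G[1]$. Fix $j\ne i$ and put $X=X_j(w)$ and $Y=X_j(u)$. As $\xX_u$ is an SMC,
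\[
\Hom(G[1],Y)=\Hom(Y,G[1])=\Hom(Y,G)=0 .
\]
We first show that $Y\in\hH_w$. If $Y$ is a module, then $Y\in\tT_u\subset\tT_w$. Otherwise $Y=M[1]$ with $M\in\fF_u$. A nonzero submodule of $M$ in $\tT_w$ would contain $G$ by Lemmas \ref{brick} and \ref{wall}, contrary to $\Hom(G[1],Y)=0$. So $M\in\fF_w$.

Let $e_k\in K_0$ be the sum of the classes of the simple modules at the vertices $\ge k$. Then $[X_j(w)]=e_{w_{j+1}}-e_{w_j}$ for either colour. Hence $[Y]=[X]+[E]$, where $E=G$ if $|j-i|=1$ and $E=0$ otherwise. This gives the composition factors of $Y$ in $\hH_w$. Since $\Hom(Y,G)=0$, there is an exact sequence $0\to E\to Y\to X\to0$ in $\hH_w$, and so a triangle
\[
X[-1]\xrightarrow{\ f\ }E\longrightarrow Y\longrightarrow X .
\]
For $E'\in\Filt G$ we have $\Hom(Y,E')=\Hom(Y,E'[1])=0$, so $\Hom(f,E')$ is bijective. Thus $f$ is a minimal left approximation with cone $Y$. The last assertion follows from Lemma \ref{dad}.
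\end{proof}

For an ideal $I$ of $\Pi$, let $\NAD_I$ be the subposet of $\NAD$ formed by the diagrams whose arc modules are all annihilated by $I$.

\begin{cor}
The map $\Phi$ restricts to an isomorphism of posets $\NAD_I\to\sbrick(\Pi/I)$.
\end{cor}

\begin{proof}
The semibricks of $\Pi/I$ are the semibricks of $\Pi$ annihilated by $I$. By \eqref{gen}, the relation $\sS\le\sS'$ depends only on the maps from members of $\sS'$ to quotients of members of $\sS$. These are the same over $\Pi$ and over $\Pi/I$, so Theorem \ref{main} applies.
\end{proof}

\end{document}
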